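\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{conj}[theo]{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\BF}{\mathrm{BF}}
\newcommand{\UU}{\mathrm{U}}
\newcommand{\fraks}{\mathfrak{s}}
\newcommand{\frakb}{\mathfrak{b}}
\newcommand{\frakp}{\mathfrak{p}}
\newcommand{\frakF}{\mathfrak{F}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\Spinc}{spin$^{c}$ }
\DeclareMathOperator{\grad}{grad}
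\DeclareMathOperator{\Sym}{Sym}

\numberwithin{equation}{section}

\title[Adjunction inequalities and blowup simple type]{Higher type adjunction inequalities and blowup simple type for Bauer--Furuta invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove higher type adjunction inequalities for the Bauer--Furuta invariant. They bound the power of the Euler class that the invariant survives in terms of the genus of an embedded surface. It follows that a closed $4$-manifold is of BF blowup simple type if it contains a homologically essential embedded surface of genus $g\geq1$ and self-intersection number at least $\max\{0,2g-3\}$. If the first rational homology of the surface does not inject, then $\max\{0,2g-5\}$ suffices. In particular, an essential torus of self-intersection zero suffices, and so does such a surface of genus two when $b_1\leq 3$. This extends the criteria of Kato, Kishimoto, Nakamura and Yasui. The proof perturbs the Seiberg--Witten equations by a convex function of the holonomy along the surface, and it uses no gluing formula.
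\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

The Bauer--Furuta invariant $\BF(X,\fraks)$ of a closed \Spinc $4$-manifold \cite{BF,B} lifts the Seiberg--Witten invariant to equivariant stable cohomotopy. Kato, Kishimoto, Nakamura and Yasui \cite{KKNY} formulated the simple type condition for this invariant by means of blowups. For an integer $l$, let $\fraks_l$ be the \Spinc structure on $X\#\overline{\CP}^2$ which extends $\fraks$ and has first Chern class $c_1(\fraks)+(2l+1)E$, where $E$ is the exceptional class. Then $X$ is of \textit{BF blowup simple type} if $\BF(X\#\overline{\CP}^2,\fraks_l)=0$ for all $\fraks$ and all $l\neq 0,-1$.

\begin{conj}[{\cite[Conjecture 1.22(1)]{KKNY}}]\label{conj}
A closed $4$-manifold with $b_2^+\geq2$ is of BF blowup simple type.
\end{conj}

The simple type conjecture for the integer valued Seiberg--Witten invariant was recently proved by He, Li and Wang \cite{HLW}. When $b_1=0$, their theorem shows that the classes in Conjecture~\ref{conj} are torsion, but it does not show that they vanish. Liu and Qin \cite{LQ} derived from Conjecture~\ref{conj} a bound on the intersection forms of spin $4$-manifolds that goes beyond the one they obtained from \cite{HLW}.

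In this paper we prove Conjecture~\ref{conj} for $4$-manifolds which contain a surface of sufficiently small genus. All manifolds are smooth, oriented and connected, and $X$ always denotes a closed $4$-manifold. A closed surface in $X$ is called \textit{essential} if its homology class is not torsion.

\subsection{Embedded surfaces and BF blowup simple type}
Two geometric criteria for BF blowup simple type are proved in \cite{KKNY}. One is the existence of an embedded surface of genus $g>1$ with self-intersection number $2g-2$ \cite[Proposition 1.12]{KKNY}. The other is the existence of an essential immersed sphere with $p$ positive double points and self-intersection number $2p-2\geq0$ \cite[Theorem 1.13]{KKNY}. The case $p=1$ covers the tori which come from a fishtail neighborhood, but not general tori. Our first result contains both criteria.

\begin{theo}\label{thm:simple}
Let $\Sigma\subset X$ be an essential embedded surface of genus $g\geq1$ with $\Sigma\cdot\Sigma\geq0$. Then $X$ is of BF blowup simple type in each of the following cases.
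\begin{enumerate}
\item $\Sigma\cdot\Sigma\geq 2g-3$.
\item $\Sigma\cdot\Sigma\geq 2g-5$, and $H_1(\Sigma;\Q)\to H_1(X;\Q)$ is not injective.
\end{enumerate}
\end{theo}

Thus every $4$-manifold with an essential torus of self-intersection zero is of BF blowup simple type. The same holds for every $4$-manifold with $b_1\leq3$ and an essential genus two surface of self-intersection zero. For immersed surfaces we obtain the following.

\begin{cor}\label{cor:immersed}
Suppose that a non-torsion class $a\in H_2(X;\Z)$ with $a\cdot a\geq0$ is represented by an immersed surface of genus $g_0$ with $p$ positive double points and any number of negative ones. Put $g=g_0+p$ and assume $g\geq1$. If $a\cdot a\geq 2g-3$, or if $b_1(X)<2g$ and $a\cdot a\geq 2g-5$, then $X$ is of BF blowup simple type.
\end{cor}

\begin{rem}
Let $X$ be spin with $b_1=0$ and intersection form $2k(-E_8)\oplus lH$, where $k\equiv1 \pmod 8$ and $k\geq 9$. Liu and Qin \cite[Corollary 6.3]{LQ} show that BF blowup simple type implies $l\geq 2k+3$. This bound therefore holds whenever $X$ contains a surface as in Theorem~\ref{thm:simple}.
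\end{rem}

\subsection{Higher type adjunction inequalities}
Let $e\colon S^0\to\C^+$ be the Euler class of the standard representation of $\UU(1)$. By the blowup formula, $X$ is of BF blowup simple type if and only if $e\cdot\BF(X,\fraks)=0$ for all $\fraks$ (see Section~\ref{subsec:BF}). Theorem~\ref{thm:simple} comes from the case $m=1$ of our main theorem. For a surface $\Sigma\subset X$, let $r(\Sigma)$ be the rank of $H_1(\Sigma;\Q)\to H_1(X;\Q)$.

\begin{theo}\label{thm:main}
Let $\Sigma\subset X$ be an essential embedded surface of genus $g\geq1$ with $\Sigma\cdot\Sigma\geq0$. Suppose that $e^m\cdot\BF(X,\fraks)\neq0$ for some $m\geq1$. Then
\begin{align}
|\langle c_1(\fraks),[\Sigma]\rangle|+\Sigma\cdot\Sigma+2m&\leq 2g-2,\label{eq:main1}\\
|\langle c_1(\fraks),[\Sigma]\rangle|+\Sigma\cdot\Sigma+4m-2r(\Sigma)&\leq 2g-2.\label{eq:main2}
\end{align}
If $r(\Sigma)<2g$, then also
\begin{equation}\label{eq:main3}
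|\langle c_1(\fraks),[\Sigma]\rangle|+\Sigma\cdot\Sigma+2m+2\leq 2g-2.
\end{equation}
\end{theo}

No assumption is made on $b_1(X)$, on $b_2^+(X)$ or on the virtual dimension. The theorem also limits the possible failure of Conjecture~\ref{conj}.

\begin{cor}\label{cor:bound}
Let $\Sigma$ be as in Theorem~\ref{thm:main}. If $\BF(X\#\overline{\CP}^2,\fraks_l)\neq0$, then
\[
l(l+1)\leq 2g-2-\Sigma\cdot\Sigma-|\langle c_1(\fraks),[\Sigma]\rangle|.
\]
If $b_1(X)=0$, then the left hand side can be replaced by $2l(l+1)$.
\end{cor}

\begin{rem}
For the integer valued invariant, \eqref{eq:main1} and the case $b_1=0$ of \eqref{eq:main2} correspond to the higher type adjunction inequalities of Ozsv\'ath and Szab\'o \cite{OS}. An inequality of the form \eqref{eq:main2}, with $b_1(X)$ in place of $r(\Sigma)$, was proved under further hypotheses by Sung \cite{Sung}. These results rest on product formulae for homological invariants and do not apply to torsion classes. When $\Sigma\cdot\Sigma\geq m$, the inequality \eqref{eq:main1} also follows from the ordinary adjunction inequality in a blowup, as in the proof of \cite[Proposition 1.12]{KKNY}.
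\end{rem}

\subsection{The method and its limits}
After blowing up we may assume $\Sigma\cdot\Sigma=0$. Put $2k=2g-2-|\langle c_1(\fraks),[\Sigma]\rangle|$. We stretch $X$ along $S^1\times\Sigma$ and bound the dimensions of all moduli spaces that can appear on the side of $D^2\times\Sigma$. If these dimensions are less than $2m$, then $m$ generic linear conditions on the spinor have no common solution on $X$, and $e^m\cdot\BF(X,\fraks)$ vanishes.

The solutions on $S^1\times\Sigma$ form the symmetric product $\Sym^k\Sigma$, as in the work of Morgan, Szab\'o and Taubes \cite{MST}; see \cite{Taubes} for tori. This accounts for the bound $2k$. To lower it, we note that the holonomy around a loop in $\Sigma$ which is null-homologous in $X$ has a gauge invariant real lift. We perturb by a proper convex function of these lifts. On the corresponding cover of $\Sym^k\Sigma$ such a function is plurisubharmonic, which halves the index when $r(\Sigma)=0$, as in the theorem of Andreotti and Frankel \cite{AF}. Covers of the configuration space are also used in the unfolded Floer spectra of Khandhawit, Lin and Sasahira \cite{KLS}. The energy identity and the description of the critical points in Section~\ref{sec:product} are versions of those in D.~Wang's work on Landau--Ginzburg models \cite{Wang}; we prove the forms that we need.

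We do not settle Conjecture~\ref{conj} in general. Our argument never uses $b_2^+\geq2$. For $b_2^+=1$, the analogue of Theorem~\ref{thm:simple} for the Seiberg--Witten invariant in a chamber fails as soon as $2g-3$ or $2g-5$ is lowered by one (Remark~\ref{rem:sharp}).

The paper is arranged as follows. Section~\ref{sec:euler} recalls the invariant and gives a vanishing criterion. Section~\ref{sec:product} studies the equations on $D^2\times\Sigma$ and $S^1\times\Sigma$. Section~\ref{sec:convex} constructs the perturbation, and Section~\ref{sec:proof} proves Theorem~\ref{thm:main}. Section~\ref{sec:simple} deduces Theorem~\ref{thm:simple} and the corollaries.

\section{The Euler class and a vanishing criterion}\label{sec:euler}

\subsection{Review of the Bauer--Furuta invariant}\label{subsec:BF}
Fix $x_0\in X$. The monopole map $\Psi$ of \cite{BF} is a $\UU(1)$-equivariant map between Hilbert bundles over the torus $Pic(X)=H^1(X;\R)/H^1(X;\Z)$. It is the sum of a fiberwise linear Fredholm map and a compact map. Its zero set is the space of monopoles modulo the gauge transformations $u$ with $u(x_0)=1$. The invariant $\BF(X,\fraks)$ is the stable class of the finite dimensional approximations of $\Psi$ on a large disk bundle. The smash product $e^m\cdot\BF(X,\fraks)$ is the class of $(\Psi,0)$, where a trivial summand $\C^m$ is added to the target.

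Bauer's blowup formula (\cite[Corollary 4.2]{B}; see also \cite[Theorem 2.11]{KKNY}) reads
\begin{equation}\label{eq:blowup}
\BF(X\#\overline{\CP}^2,\fraks_l)=e^{l(l+1)/2}\cdot\BF(X,\fraks).
\end{equation}
So $X$ is of BF blowup simple type exactly when $e\cdot\BF(X,\fraks)=0$ for all $\fraks$. We also use the ordinary adjunction inequality \cite[Corollary 2.21]{KKNY}: if $\BF(X,\fraks)\neq0$ and $\Sigma$ is an embedded surface of genus $g\geq1$ with $\Sigma\cdot\Sigma\geq0$, then
\begin{equation}\label{eq:adj}
|\langle c_1(\fraks),[\Sigma]\rangle|+\Sigma\cdot\Sigma\leq2g-2.
\end{equation}

\subsection{A vanishing criterion}
We follow the conventions of \cite{KM}. For an imaginary closed $2$-form $\varpi$, put
\[
G=F_{A^t}-\varpi,\qquad \frakF(A,\Phi)=\Bigl(\tfrac12\rho(G^+)-(\Phi\Phi^*)_0,\ D_A^+\Phi\Bigr).
\]
We consider equations $\frakF(A,\Phi)=\frakp(A)$ in which the right hand side has only a first component. We call $\frakp$ \textit{admissible} if it is gauge invariant, uniformly bounded in $C^0$, and, for every $s\geq1$, continuous and bounded on bounded sets as a map $L^2_s\to L^2_s$.

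Let $U$ be a small geodesic ball centered at $x_0$, and let $\calH=L^2(U;S^+_{x_0})$. Parallel transport by $A$ along the radii of $U$ turns $\Phi|_U$ into an element $\Phi^A\in\calH$. A gauge transformation $u$ multiplies $\Phi^A$ by $u(x_0)$. For $w=(w_1,\dots,w_m)\in\calH^m$, define
\[
\sigma_w(A,\Phi)=\bigl(\langle\Phi^A,w_1\rangle,\dots,\langle\Phi^A,w_m\rangle\bigr)\in\C^m.
\]

\begin{lem}\label{lem:criterion}
Suppose that, for some metric, some $\varpi$, some admissible $\frakp$ and some $w\in\calH^m$, no solution of $\frakF=\frakp$ satisfies $\sigma_w=0$. Then $e^m\cdot\BF(X,\fraks)=0$.
\end{lem}

\begin{proof}
Work in the $L^2_5$ completion and consider the homotopy
\[
\Psi_t=\bigl(\Psi-t(\tfrac12\rho(\varpi^+)+\frakp),\ t\sigma_w\bigr),\qquad 0\leq t\leq1.
\]
The added terms are compact, $\UU(1)$-equivariant, and invariant under based gauge transformations. At a zero of $\Psi_t$ the Dirac equation holds, and the perturbation of the curvature equation is uniformly bounded in $C^0$. The maximum principle then bounds $\Phi$ and $F^+_{A^t}$ in $C^0$. Elliptic bootstrapping, as in \cite[Proposition 3.1]{BF}, shows that the zeros of all $\Psi_t$ lie in the interior of a fixed disk bundle.

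The maps $\Psi_t$ are proper on this closed disk bundle, so the homotopy is bounded away from zero on its boundary. Hence $\Psi_1$ represents $e^m\cdot\BF(X,\fraks)$. By assumption $\Psi_1$ has no zeros, so it is bounded away from zero on the whole disk bundle. Its sufficiently fine finite dimensional approximations then miss the origin, and they are equivariantly null-homotopic.
\end{proof}

\section{Monopoles on a product of surfaces}\label{sec:product}

Let $\Sigma$ be a closed surface of genus $g\geq1$ with a Riemannian metric of area $V$. Fix integers $k,j\geq0$ with $k+j=g-1$. Let $D$ be a disk with a metric of non-negative curvature whose boundary has the collar $[-1,0]\times S^1$, with coordinates $(t,\theta)$. Put
\[
C=D\cup([0,\infty)\times S^1),\qquad N=D\times\Sigma,\qquad N^*=C\times\Sigma,\qquad Y=S^1\times\Sigma.
\]
We write $\omega_C,\omega_\Sigma$ for the area forms and $\kappa_C,\kappa_\Sigma$ for the Gaussian curvatures.

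Let $L$ be the pullback of a line bundle of degree $k$ on $\Sigma$. We give the K\"ahler surface $N^*$ the \Spinc structure with $S^+=L\oplus(L\otimes\Lambda^{0,2})$, whose first Chern class takes the value $-2j$ on $\Sigma$. We write $\Phi=(\alpha,\beta)$ and identify \Spinc connections with unitary connections $A$ on $L$. Fix $\tau$ with $\tau V>4\pi k$, and put
\[
\varpi=-i\kappa_C\omega_C-i(\kappa_\Sigma+\tau)\omega_\Sigma,\qquad c=\pi(\tau V-4\pi k)>0.
\]
Then $iG=2iF_A-\tau\omega_\Sigma$. We decompose
\[
iF_A=\nu_C\,\omega_C+\nu_\Sigma\,\omega_\Sigma+F_{\mathrm{mix}},\qquad
\mu=\nu_\Sigma-\tfrac{\tau}{2}+\tfrac12(|\alpha|^2-|\beta|^2),
\]
where $F_{\mathrm{mix}}$ has one leg along each factor.

\subsection{The energy identity}
On a compact \Spinc $4$-manifold $W$ which is cylindrical near its boundary, the topological energy of a configuration is
\[
\calE(W)=\frac14\int_WG\wedge G-\int_{\partial W}\langle\Phi,D_B\Phi\rangle,
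\]
where $B=A|_{\partial W}$. The Weitzenb\"ock formula gives, for every configuration,
\begin{equation}\label{eq:energy}
\begin{aligned}
\|\frakF\|^2+\calE(W)=\int_W\Bigl(&\tfrac14|G|^2+|\nabla_A\Phi|^2+\tfrac14|\Phi|^4\\
&+\tfrac14\mathrm{scal}\,|\Phi|^2+\tfrac12\langle\rho(\varpi^+)\Phi,\Phi\rangle\Bigr)
\end{aligned}
\end{equation}
(see \cite[\S4.5, \S29.1]{KM}). In particular, for a constant $C_W$ independent of the configuration,
\begin{equation}\label{eq:coercive}
\|\frakF\|^2+\calE(W)\geq\tfrac18\|F_{A^t}\|^2+\|\nabla_A\Phi\|^2+\tfrac18\|\Phi\|_{L^4}^4-C_W.
\end{equation}

\begin{lem}\label{lem:squares}
Let $W$ be $N$ or $(\R/\Z)\times Y$. Then $\|\frakF\|^2+\calE(W)$ equals
\[
\int_W\Bigl(\nu_C^2+|F_{\mathrm{mix}}|^2+|\nabla_A^C\Phi|^2+2|\bar\partial_A^\Sigma\alpha|^2+2|\partial_A^\Sigma\beta|^2+\mu^2+|\alpha|^2|\beta|^2+\kappa_C|\beta|^2\Bigr),
\]
where superscripts indicate the direction of differentiation. In particular, it is non-negative.
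\end{lem}

\begin{proof}
Both $\rho(\omega_C)$ and $\rho(\omega_\Sigma)$ act by $-i$ on $\alpha$ and by $i$ on $\beta$. So the last two terms of \eqref{eq:energy} add up to
\[
-\tfrac\tau2|\alpha|^2+\bigl(\tfrac\tau2+\kappa_C+\kappa_\Sigma\bigr)|\beta|^2.
\]
On each copy of $\Sigma$ we have
\begin{align*}
\int_\Sigma|\nabla^\Sigma_A\alpha|^2&=\int_\Sigma\bigl(2|\bar\partial_A^\Sigma\alpha|^2+\nu_\Sigma|\alpha|^2\bigr),\\
\int_\Sigma|\nabla^\Sigma_A\beta|^2&=\int_\Sigma\bigl(2|\partial_A^\Sigma\beta|^2-(\nu_\Sigma+\kappa_\Sigma)|\beta|^2\bigr).
\end{align*}
Finally,
\[
\tfrac14|G|^2=\nu_C^2+(\nu_\Sigma-\tfrac\tau2)^2+|F_{\mathrm{mix}}|^2,\qquad
\tfrac14|\Phi|^4=\tfrac14(|\alpha|^2-|\beta|^2)^2+|\alpha|^2|\beta|^2.
\]
Substitute these in \eqref{eq:energy} and collect the terms of $\mu^2$.
\end{proof}

By Stokes' theorem, $-\frac12\calE(N)$ depends only on the restriction of the configuration to $Y$. We denote this function by $\calL$. It is the Chern--Simons--Dirac functional of the perturbation $\varpi$, and it is invariant under the gauge transformations which extend over $N$. On a cylinder,
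\[
\calE([t_1,t_2]\times Y)=2(\calL(t_1)-\calL(t_2)),
\]
and in temporal gauge $\frakF=0$ is the downward gradient flow equation of $\calL$.

\subsection{Solutions on $S^1\times\Sigma$}
Let $\zeta$ be an imaginary harmonic $1$-form on $\Sigma$, pulled back to $Y$. The equation $\dot\gamma=-\grad\calL(\gamma)-\zeta$ corresponds to $\frakF=\hat\zeta$, where $\hat\zeta$ is a constant multiple of $\rho(dt\wedge\zeta+*_Y\zeta)$. The form $dt\wedge\zeta+*_Y\zeta$ is closed and of type $(2,0)+(0,2)$, so $\hat\zeta$ is off-diagonal.

Trivialize the canonical bundle of the cylinder by $d(t+i\theta)$. Then $\bar\beta$ is a section of $K_\Sigma\otimes L^{-1}$, and the off-diagonal entry of $\hat\zeta$ is $-\lambda_\zeta$ for a holomorphic $1$-form $\lambda_\zeta$ on $\Sigma$. The map $\zeta\mapsto\lambda_\zeta$ is a real linear isomorphism onto $H^0(K_\Sigma)$, and $|\lambda_\zeta|$ is a constant multiple of $|\zeta|$.

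\begin{defi}
A \textit{$\zeta$-vacuum} is a configuration $\frakb$ on $Y$ with $\grad\calL(\frakb)+\zeta=0$. It is \textit{simple} if $\lambda_\zeta$ is non-zero and all its zeros are simple.
\end{defi}

We write $H_\frakb$ for the extended Hessian of $\calL$ at $\frakb$ \cite[\S12.3]{KM}. This is the self-adjoint elliptic operator for which the linearized equations on the cylinder, together with the gauge fixing condition, read $\partial_t+H_\frakb$.

\begin{lem}\label{lem:vacua}
Let $\frakb$ be a $\zeta$-vacuum.
\begin{enumerate}
\item $\frakb$ is gauge equivalent to the pullback of a triple $(B,\alpha,\beta)$ on $\Sigma$ with
\[
\alpha\not\equiv0,\qquad\bar\partial_B\alpha=0,\qquad\partial_B\beta=0,\qquad\alpha\bar\beta=\lambda_\zeta,\qquad\mu=0.
\]
\item Let $n(\frakb)\in\Z$ be the degree of $L$ on $D\times\{pt\}$ relative to a parallel section over the boundary circle. Then $\calL(\frakb)=-c\,n(\frakb)$.
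\item If $\frakb$ is simple, then $H_\frakb$ is invertible.
\item The $0$-vacua modulo gauge form the vortex moduli space $\Sym^k\Sigma$. At a $0$-vacuum, $\ker H_\frakb$ is the tangent space of this manifold and has real dimension $2k$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Pull back an arbitrary configuration $\mathfrak a$ on $Y$ to $(\R/\Z)\times Y$. The class of $G$ is a multiple of $[\omega_\Sigma]$. Hence $\calE=0$, and $G$ is $L^2$-orthogonal to $dt\wedge\zeta+*_Y\zeta$. The off-diagonal entry of $(\Phi\Phi^*)_0$ is $\alpha\bar\beta$. Expanding $\|\frakF-\hat\zeta\|^2$ and using Lemma~\ref{lem:squares}, we get
\begin{equation}\label{eq:3d}
\begin{aligned}
\|\grad\calL(\mathfrak a)+\zeta\|^2=\int_Y\Bigl(&|F_{\mathrm{mix}}|^2+|\nabla_\theta\Phi|^2+2|\bar\partial^\Sigma\alpha|^2\\
&+2|\partial^\Sigma\beta|^2+\mu^2+|\alpha\bar\beta-\lambda_\zeta|^2\Bigr).
\end{aligned}
\end{equation}
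At $\frakb$ every term vanishes. Integrating $\mu=0$ over $\Sigma$ gives $\|\alpha\|^2-\|\beta\|^2=\tau V-4\pi k>0$, so $\alpha\not\equiv0$. Since $\nabla_\theta\alpha=0$ and $F_{\mathrm{mix}}=0$, the holonomy around the circles is trivial and $\frakb$ is a pullback.

(2) Extend the connection over $N$ by tensoring the pullback of $B$ with a connection on $D$ of flux $2\pi n$ which is trivial near $\partial D$. The boundary term of $\calE(N)$ vanishes because $D_B\Phi=0$. Thus
\[
\calE(N)=-\tfrac12(4\pi n)(4\pi k-\tau V)=2cn.
\]

(3), (4) We may assume that $\frakb$ is a pullback. Since it is irreducible, $\ker H_\frakb$ is the space of solutions $\xi=(a,\dot\alpha,\dot\beta)$ of the linearized equation modulo infinitesimal gauge transformations. Comparing the second order terms of \eqref{eq:3d} along $\frakb+s\xi$, we see that $\xi$ satisfies the linearization of each of the six equations on the right.

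After an infinitesimal gauge transformation, the $d\theta$-component $a_\theta$ of $a$ is independent of $\theta$. Integrating $\partial_\theta\dot\alpha+a_\theta\alpha=0$ around the circles gives $a_\theta=0$. The first two equations now say that $\xi$ is pulled back from $\Sigma$. We also have
\[
\bar\partial_B\dot\alpha+a^{0,1}\alpha=0,\qquad\dot\alpha\bar\beta+\alpha\overline{\dot\beta}=0,\qquad\dot\mu=0.
\]

If $\frakb$ is simple, then $\alpha$ and $\beta$ have no common zero. So there is a smooth function $u$ with $\dot\alpha=u\alpha$ and $\overline{\dot\beta}=-u\bar\beta$, and then $a^{0,1}=-\bar\partial u$. The imaginary part of $u$ is an infinitesimal gauge transformation, so we may take $u$ real. Then
\[
0=\dot\mu=d^*du+(|\alpha|^2+|\beta|^2)u,
\]
whence $u=0$. This proves (3).

If $\zeta=0$, then $\beta=0$ and $\dot\beta=0$. What remains are the vortex equations and their linearization. For $\tau V>4\pi k$, the vortex moduli space is regular and is identified with $\Sym^k\Sigma$ by the zero divisor of $\alpha$ \cite{Bradlow}. This proves (4).
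\end{proof}

By (2), the gauge transformation $e^{i\theta}$ changes $\calL$ by $\pm c$. So $\calL$ is gauge invariant modulo $c\Z$.

\begin{lem}\label{lem:barrier}
There is $\delta_0>0$ such that $\|\grad\calL\|_{L^2}\geq\delta_0$ wherever $\calL=c/2$.
\end{lem}

\begin{proof}
Otherwise there is a sequence with $\calL=c/2$ and $\grad\calL\to0$ in $L^2$. By \eqref{eq:coercive} on $(\R/\Z)\times Y$, it is bounded in $L^2_1$ after gauge transformations. A subsequence converges weakly in $L^2_1$ to a $0$-vacuum, and strongly in $L^2_{1/2}$. Since $\calL$ is continuous on $L^2_{1/2}$, the limit has $\calL\equiv c/2$ modulo $c\Z$. This contradicts Lemma~\ref{lem:vacua}(2).
\end{proof}

\subsection{The index}
By the compactness of $\Sym^k\Sigma$ and Lemma~\ref{lem:vacua}(4), there is $\delta>0$ such that at a $0$-vacuum $H_\frakb$ has no non-zero eigenvalue in $[-2\delta,2\delta]$. The vacua with bounded $\zeta$ form a compact set modulo gauge. Hence there is $\delta_1>0$ with the following property: if $\|\zeta\|\leq\delta_1$, then at every $\zeta$-vacuum $H_\frakb$ has exactly $2k$ eigenvalues in $(-\delta,\delta)$, and $\pm\delta$ are not eigenvalues.

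Let $\frakb$ be a vacuum, and let $Q$ be a real scalar plus a smoothing self-adjoint operator of finite rank, with $H_\frakb+Q$ invertible. Choose a configuration on $N^*$ equal to $\frakb$ on the end, and add $Q$ on the end to its linearized gauge fixed operator. The resulting operator has the form $\partial_t+H_\frakb+Q$ on the end and is Fredholm. We denote its index by $I(\frakb,Q)$.

Along a path of pairs $(\frakb,Q)$ the index changes by the spectral flow of $H_\frakb+Q$ \cite[\S14.2]{KM}. In particular,
\begin{equation}\label{eq:monotone}
I(\frakb,Q')\leq I(\frakb,Q)+\operatorname{rank}(Q'-Q)_+,
\end{equation}
where $(\cdot)_+$ denotes the positive part.

\begin{lem}\label{lem:index}
Let $\frakb$ be a $\zeta$-vacuum with $\|\zeta\|\leq\delta_1$, and let $n=n(\frakb)$. Then $I(\frakb,\delta)=2k-2jn$. If $\frakb$ is simple, then $I(\frakb,0)=k-2jn$.
\end{lem}

\begin{proof}
Write $\frakb=(B,\alpha,\beta)$ and put $\frakb_s=(B,\alpha,e^{is}\beta)$. This is a vacuum for the form $e^{-is}\lambda_\zeta$, and it is simple if $\frakb$ is. Let $u=\delta$, or let $u=0$ if $\frakb$ is simple. Then $H_{\frakb_s}-u$ is invertible for all $s$, so $I(\frakb_\pi,-u)=I(\frakb,-u)$.

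The map $(t,\theta)\mapsto(-t,-\theta)$ is a holomorphic isometry of $\R\times Y$ which takes the constant configuration $\frakb_\pi$ to $\frakb$. It reverses $dt$. So, up to bundle isomorphisms, it takes $\partial_t+H_{\frakb_\pi}-u$ to $\partial_t+H_\frakb+u$. Use it to glue two copies of $N$. We obtain $S^2\times\Sigma$, with a line bundle $L$ of degree $2n$ on $S^2$ and degree $k$ on $\Sigma$. By the additivity of the index, $I(\frakb,u)+I(\frakb_\pi,-u)$ is the virtual dimension on this closed manifold. That is,
\[
I(\frakb,u)+I(\frakb,-u)=c_1(L)^2-c_1(L)\cdot K_{S^2\times\Sigma}=2k-4jn.
\]
For $u=0$ this is the second assertion. The first follows because $I(\frakb,\delta)-I(\frakb,-\delta)=2k$.
\end{proof}

\section{Perturbation by a convex function}\label{sec:convex}

Let $\Gamma$ be a direct summand of $H^1(\Sigma;\Z)$ of rank $r$. Extend a basis of $\Gamma$ to a basis of $H^1(\Sigma;\Z)$, and let $(x,y)\in\R^r\times\R^{2g-r}$ be the resulting coordinates on $H^1(\Sigma;\R)$. Fix a connection $B_0$ on $L$ pulled back from $\Sigma$. For a connection $B$ on $Y$, let
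\[
h(B)=(x(B),y(B))\in H^1(\Sigma;\R)
\]
be the harmonic part of $(B-B_0)/2\pi i$ with its $d\theta$-component removed.

On $Y$, on $N^*$ or on a cylinder, let $\calG_\Gamma$ be the group of gauge transformations whose class on $\{pt\}\times\Sigma$ lies in $\Gamma$. These fix $y$ and translate $x$ by integer vectors.

We regard a function $f(x,y)$ as a function of configurations on $Y$ by composing it with $h$. Its gradient is an imaginary harmonic form pulled back from $\Sigma$. Hence every critical point $\frakb$ of $\calL+f$ is a vacuum. The extended Hessian there is $H_\frakb+P_\frakb$, where $P_\frakb$ is the Hessian of $f$ and has finite rank.

\begin{prop}\label{prop:perturbation}
Let $q=\min\{2k,k+r\}$. For every sufficiently small $\epsilon>0$ there are a smooth function $f(x,y)$ and a constant $C$ with the following properties.
\begin{enumerate}
\item $f$ is $\Z^r$-periodic in $x$, its derivatives of each positive order are bounded, and $\|\grad f\|\leq C_0\epsilon$ with $C_0$ independent of $\epsilon$.
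\item $-C(1+|y|)\leq f(x,y)\leq C-\frac\epsilon2|y|$.
\item At each critical point $\frakb$ of $\calL+f$, the operator $H_\frakb+P_\frakb$ is invertible and
\[
I(\frakb,P_\frakb)\leq q-2j\,n(\frakb).
\]
\end{enumerate}
If $r=2g-1$ and $k\geq1$, then for a suitable metric on $\Sigma$ the same holds with $q=2k-1$.
\end{prop}

\begin{proof}
Fix $y_0\in\R^{2g-r}$ and put $\phi(y)=(1+|y-y_0|^2)^{1/2}$. For a parameter $v=(v_0,(v_i,v_i')_{i=1}^r)$ with $v_0\in\R^{2g-r}$ and $|v|<1/2$, let
\[
f_v(x,y)=-\epsilon\Bigl(\phi(y)+\langle v_0,y\rangle+\sum_{i=1}^r(v_i\cos2\pi x_i+v_i'\sin2\pi x_i)\Bigr).
\]
Each $f_v$ satisfies (1) and (2). Take $\epsilon$ so small that $\|\grad f_v\|\leq\delta_1$ and the Hessian of $f_v$ has norm less than $\delta$ for all $v$. At every point $(x,y)$, the map $v\mapsto\grad f_v$ is a submersion to the space of imaginary harmonic $1$-forms on $\Sigma$.

\textit{Step 1. For almost every $v$, all critical points are simple.}
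Let $Z$ be the algebraic set of pairs $(\Delta,\lambda)\in\Sym^k\Sigma\times H^0(K_\Sigma)$ such that $\lambda$ vanishes on $\Delta$, and either $\lambda=0$ or $\lambda$ has a multiple zero. A general holomorphic $1$-form has only simple zeros, and a non-zero form vanishes on only finitely many $\Delta$. Since also $k\leq g-1$, the complex dimension of $Z$ is at most $g-1$.

A vacuum $\frakb$ which is not simple gives the point $(\operatorname{div}\alpha,\lambda_\zeta)$ of $Z$. The divisor of $\alpha$ determines the holomorphic structure of $L$, and hence $h(\frakb)$ modulo $H^1(\Sigma;\Z)$ by the Abel--Jacobi map. So the pairs $(h(\frakb),\zeta)$ of such vacua lie in countably many smooth images of manifolds of real dimension at most $2g-2$. The equation $\grad f_v(h)=\zeta$ imposes $2g$ conditions, and it is transverse in $v$. By Sard's theorem it has no solution on these manifolds for almost every $v$.

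\textit{Step 2. For almost every $v$, all critical points are non-degenerate.}
At a simple critical point, $H_\frakb$ is invertible by Lemma~\ref{lem:vacua}(3). The variations of $v$ span all harmonic forms from $\Sigma$, and these include the image of $P_\frakb$. So the equation $\grad(\calL+f_v)=0$, with $v$ as a variable, is transverse at the simple critical points. The Sard--Smale theorem and Step 1 give the claim.

\textit{Step 3. The index.}
Let $v$ be as in Steps 1 and 2. Since $P_\frakb\leq\delta$, Lemma~\ref{lem:index} and \eqref{eq:monotone} give
\[
I(\frakb,P_\frakb)\leq I(\frakb,\delta)=2k-2jn.
\]
Since $\phi$ is convex, $P_\frakb$ has at most $r$ positive eigenvalues. Therefore
\[
I(\frakb,P_\frakb)\leq I(\frakb,0)+r=k+r-2jn.
\]
This proves the first assertion.

\textit{Step 4. The case $r=2g-1$, $k\geq1$.}
Here $g\geq2$, and the coordinate $y$ is the cup product with a primitive class $\vartheta\in H^1(\Sigma;\Z)$. The mapping class group acts transitively on primitive classes. So we may assume that $\vartheta$ is pulled back from a torus by a double cover with $2g-2$ branch points. Choose a metric on $\Sigma$ in the conformal class pulled back from a flat torus. The harmonic representative of $\vartheta$ is then the real part of a holomorphic form with simple zeros. Hence $\lambda_{\grad y}$ has only simple zeros. Choose $y_0$ to be a regular value of $y$ on the manifold of $0$-vacua modulo $\calG_\Gamma$.

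We claim that (3) holds with $q=2k-1$ for all sufficiently small $v$ as in Steps 1 and 2. Suppose not. Then there are such $v^{(i)}\to0$ and critical points $\frakb_i$ of $\calL+f_{v^{(i)}}$, with Hessian terms $P_i$, such that
\[
I(\frakb_i,P_i)+2j\,n(\frakb_i)=2k.
\]
The left hand side is gauge invariant, because it differs from $2k$ by the spectral flow from $H_{\frakb_i}+\delta$ to $H_{\frakb_i}+P_i$. Pass to a subsequence such that $\phi'(y(\frakb_i))\to s$. After gauge transformations we may assume that $n(\frakb_i)=0$ and that $\frakb_i$ converges to a vacuum $\frakb$ for $\zeta=-\epsilon s\grad y$.

Suppose $s\neq0$. Then $\frakb$ is simple and $H_\frakb$ is invertible. We have $P_i\leq\epsilon_i$ for some positive numbers $\epsilon_i\to0$. For large $i$ it follows that
\[
I(\frakb_i,P_i)\leq I(\frakb_i,\epsilon_i)=I(\frakb,0)=k<2k.
\]

Suppose $s=0$. Then the original values $y(\frakb_i)$ tend to $y_0$. So the gauge transformations can be taken in $\calG_\Gamma$, and $\frakb$ is a $0$-vacuum with $y(\frakb)=y_0$. Moreover $P_i\to P=-\epsilon\,dy\otimes dy$. By the choice of $y_0$, the non-positive form $P$ is non-zero on $\ker H_\frakb$. Along the path $H_\frakb+tP$, $0\leq t\leq1$, the eigenvalues do not increase, and one of the zero eigenvalues becomes negative. For small $\delta'>0$ and large $i$ we therefore have
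\[
I(\frakb_i,P_i)\leq I(\frakb_i,P+\delta')=I(\frakb,P+\delta')\leq I(\frakb,\delta)-1=2k-1.
\]
In both cases we reach a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{The equations on the stretched manifold}
Let $\Sigma\subset X$ be essential with $\Sigma\cdot\Sigma=0$, and suppose that $\BF(X,\fraks)\neq0$. Orient $\Sigma$ so that $\langle c_1(\fraks),[\Sigma]\rangle=-2j\leq0$. By \eqref{eq:adj}, $k=g-1-j$ is non-negative. Identify a tubular neighborhood of $\Sigma$ with $N$. Then $\fraks|_N$ is the \Spinc structure of Section~\ref{sec:product}.

Let $X'$ be the closure of $X\setminus N$, with a fixed metric which is cylindrical near $Y$. Put
\[
X_T=N\cup([0,T]\times Y)\cup X',
\]
and write $[T,T+1]\times Y$ for the collar of $X'$. Since $\Sigma$ is essential, $H^2(X;\R)\to H^2(N;\R)$ is surjective. So $\varpi$ extends to a closed form on $X_T$ whose restriction to $X'$ is independent of $T$.

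Let $\Gamma\subset H^1(\Sigma;\Z)$ be a direct summand which contains the image of $H^1(X;\Z)$. Take $f$ and $q$ from Proposition~\ref{prop:perturbation}. Let $\chi(t)$ be a cutoff function equal to $1$ on $[0,T]$ and supported in $(-1,T+1)$, whose shape on the two collars is independent of $T$. Choose the ball $U$ in $N$, away from the collar. For a smooth section $\eta$ of $i\mathfrak{su}(S^+)$ supported in $U$, consider
\begin{equation}\label{eq:SW}
\frakF(A,\Phi)=\frakp(A),\qquad\frakp(A)=\eta+\chi(t)\,\widehat{\grad f}\bigl(A|_{\{t\}\times Y}\bigr).
\end{equation}
Every gauge transformation of $X_T$ restricts to an element of $\calG_\Gamma$, so $\frakp$ is gauge invariant. It is admissible by Proposition~\ref{prop:perturbation}(1). On $[0,T]\times Y$, in temporal gauge, \eqref{eq:SW} is the downward gradient flow equation of $\calL+f$. We take $\epsilon$ and $\eta$ so small that
\begin{equation}\label{eq:small}
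\|\grad f\|<\delta_0,\qquad\|\frakp(A)\|^2_{L^2(N)}<c
\end{equation}
for all configurations.

\subsection{Moduli spaces on $N^*$}
Consider \eqref{eq:SW} on $N^*$, with $\chi=1$ for $t\geq0$. For a critical point $\frakb$ of $\calL+f$, let $M(\frakb)$ be the space of solutions which differ in $L^2_5$ from a fixed extension of $\frakb$, modulo gauge transformations $u$ with $1-u\in L^2_6$. Up to the action of $\calG_\Gamma$ on $N^*$ there are countably many such spaces.

We use two standard facts about a non-degenerate irreducible critical point $\frakb$ \cite[\S13, \S14, \S24.4, \S29.1]{KM}.
\begin{enumerate}
\item[(a)] A solution on $N^*$ whose translates converge to $\frakb$ modulo gauge converges exponentially. It is gauge equivalent to an element of $M(\frakb')$ for a representative $\frakb'$ of the limit.
\item[(b)] $M(\frakb)$ is locally the zero set of a smooth Fredholm map of index $I(\frakb,P_\frakb)$.
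\end{enumerate}
Our $f$ is a cylinder function in the sense of \cite[\S11.1]{KM}, except that it is invariant only under $\calG_\Gamma$. This does not affect (a) and (b), whose proofs use only the slices of the gauge action and the bounds on the derivatives of $f$. Gauge equivalence in (a) is understood with respect to $\calG_\Gamma$.

\begin{lem}\label{lem:generic}
Let $2m>q$. There are an arbitrarily small $\eta$ and an element $w\in\calH^m$ such that $\sigma_w$ has no zero on any $M(\frakb)$ with $n(\frakb)\geq0$.
\end{lem}

\begin{proof}
The limit $\frakb$ is irreducible and the Dirac equation is unperturbed. By unique continuation, the spinor of an element of $M(\frakb)$ does not vanish on any open set.

We check that the equations are transverse when $\eta$ is allowed to vary. Let $(\psi_1,\psi_2)$ be orthogonal to the image of their linearization, where $\psi_1$ belongs to the curvature equation and $\psi_2$ to the Dirac equation. Varying $\eta$ shows that $\psi_1=0$ on $U$. Varying the connection in $U$ then shows that $\psi_2=0$ at the points of $U$ where $\Phi\neq0$. Away from the collar and the end, the adjoint equation is a local first order equation of Dirac type, so $(\psi_1,\psi_2)$ vanishes there by unique continuation. On the cylinder it is an evolution equation whose principal part is self-adjoint and whose remaining terms are bounded on $L^2(Y)$. By unique continuation for such equations \cite[\S7.1]{KM}, $(\psi_1,\psi_2)$ vanishes everywhere.

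By the Sard--Smale theorem, for generic $\eta$ in a suitable Banach space of smooth sections, every $M(\frakb)$ is a manifold of dimension $I(\frakb,P_\frakb)$. If $n(\frakb)\geq0$, this dimension is at most $q$, because $j\geq0$.

Since $\Phi^A\neq0$, the equation $\sigma_w(\gamma)=0$ defines a submanifold of real codimension $2m$ in $M(\frakb)\times\calH^m$. Its projection to $\calH^m$ is a Fredholm map of index at most $q-2m<0$, so the image is meagre. Choose $w$ outside the countable union of these images.
\end{proof}

\subsection{A priori bounds}
For a solution of \eqref{eq:SW} on $X_T$, write $\calL(t)$, $f(t)$ and $y(t)$ for the values on the slice $\{t\}\times Y$.

\begin{lem}\label{lem:bounds}
There is a constant $C$, independent of $T$, such that every solution satisfies
\[
-C\leq\calL(t)<c/2,\qquad|y(t)|\leq C\qquad(0\leq t\leq T).
\]
\end{lem}

\begin{proof}
By Lemma~\ref{lem:squares} and \eqref{eq:small},
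\[
\calL(0)=-\tfrac12\calE(N)\leq\tfrac12\|\frakp(A)\|^2_{L^2(N)}<c/2.
\]
Along the neck,
\[
\tfrac{d}{dt}\calL=-\|\grad\calL\|^2-\langle\grad\calL,\grad f\rangle.
\]
By Lemma~\ref{lem:barrier} and \eqref{eq:small}, this is negative whenever $\calL=c/2$. Hence $\calL(t)<c/2$ for all $t$.

From now on $C$ denotes various constants independent of $T$ and of the solution. The total energy $\calE(X_T)=-2\calL(T)+\calE(X')$ is a topological constant independent of $T$. Applying \eqref{eq:coercive} to $X'$, we obtain
\begin{equation}\label{eq:outer}
\calL(T)\geq\tfrac1{16}\|F_{A^t}\|^2_{L^2(X')}-C.
\end{equation}

Next we bound $y(T)$. The map $H^2(X,X';\R)\to H^2(X;\R)$ is injective because $\Sigma$ is essential. So $H^1(X;\R)\to H^1(X';\R)$ is surjective, and the image of $H^1(X';\R)$ in $H^1(Y;\R)$ lies in the pullback of $\Gamma\otimes\R$. Each component of $y$ has the form $\int_Y(B-B_0)\wedge\xi$, where $\xi$ is a closed $2$-form which pairs trivially with this image. By Poincar\'e--Lefschetz duality, $\xi$ extends to a closed form on $X'$. Extend $B_0$ to a fixed \Spinc connection on $X'$. Stokes' theorem then gives
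\[
|y(T)|\leq C\bigl(1+\|F_{A^t}\|_{L^2(X')}\bigr).
\]
Together with \eqref{eq:outer} and the lower bound in Proposition~\ref{prop:perturbation}(2), this yields $\calL(T)+f(T)\geq-C$.

The function $\calL+f$ is non-increasing along the neck. By the upper bound in Proposition~\ref{prop:perturbation}(2),
\[
-C\leq\calL(t)+f(t)\leq\calL(t)+C-\tfrac\epsilon2|y(t)|
\]
for all $t$. This bounds $\calL(t)$ from below, and it bounds $|y(t)|$ because $\calL(t)<c/2$.
\end{proof}

\subsection{Completion of the proof}

\begin{prop}\label{prop:vanishing}
If $2m>q$, then $e^m\cdot\BF(X,\fraks)=0$.
\end{prop}

\begin{proof}
Take $\eta$ and $w$ from Lemma~\ref{lem:generic}. By Lemma~\ref{lem:criterion}, it suffices to show that for large $T$ no solution of \eqref{eq:SW} on $X_T$ satisfies $\sigma_w=0$. Suppose that $\gamma_i$ are such solutions for a sequence $T_i\to\infty$.

On $N\cup([0,R]\times Y)$ the energy of $\gamma_i$ is $-2\calL(R)$, which is bounded by Lemma~\ref{lem:bounds}. So \eqref{eq:coercive} and the compactness theorem \cite[Theorems 5.1.1 and 24.5.2]{KM} apply. In that theorem, gauge transformations serve to impose the Coulomb condition and to bound the harmonic part of the connection. Since $y$ is already bounded, they can be chosen in $\calG_\Gamma$. Thus a subsequence converges modulo $\calG_\Gamma$, smoothly on compact sets, to a solution $\gamma$ on $N^*$. This solution satisfies
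\[
\sigma_w(\gamma)=0,\qquad-C\leq\calL(t)\leq c/2,\qquad|y(t)|\leq C.
\]

In particular $\calL+f$ is bounded along $\gamma$, so $\int_0^\infty\|\grad(\calL+f)\|^2dt$ is finite. By the same compactness argument, every sequence of translates of $\gamma$ has a subsequence which converges to a critical point of $\calL+f$. The critical points with $|y|\leq C$ form a compact set modulo $\calG_\Gamma$. They are non-degenerate, so this set is finite. Hence $\gamma$ converges to one of them. By (a), it defines an element of some $M(\frakb)$.

Finally, $-c\,n(\frakb)=\calL(\frakb)\leq c/2$, so $n(\frakb)\geq0$. This contradicts the choice of $w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $p=\Sigma\cdot\Sigma$ and blow up $p$ points of $\Sigma$. The proper transform $\Sigma'$ is essential, has self-intersection number zero, and satisfies $r(\Sigma')=r(\Sigma)$. Extend $\fraks$ to a \Spinc structure $\fraks'$ whose first Chern class is $\pm1$ on each exceptional sphere, with signs such that
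\[
|\langle c_1(\fraks'),[\Sigma']\rangle|=|\langle c_1(\fraks),[\Sigma]\rangle|+p.
\]
By \eqref{eq:blowup} the Bauer--Furuta invariant is unchanged. So we may assume $\Sigma\cdot\Sigma=0$, and then $2k=2g-2-|\langle c_1(\fraks),[\Sigma]\rangle|$.

First let $\Gamma$ be the smallest direct summand containing the image of $H^1(X;\Z)$. Its rank is $r(\Sigma)$. Proposition~\ref{prop:vanishing} gives $2m\leq2k$ and $2m\leq k+r(\Sigma)$. These are \eqref{eq:main1} and \eqref{eq:main2}. In particular $k\geq1$.

If $r(\Sigma)<2g$, we can instead take $\Gamma$ of rank $2g-1$ and use the last assertion of Proposition~\ref{prop:perturbation}. Then $2m\leq2k-1$, so $2m+2\leq2k$. This is \eqref{eq:main3}.
\end{proof}

\section{Blowup simple type}\label{sec:simple}

\begin{proof}[Proof of Theorem~\ref{thm:simple}]
Suppose that $X$ is not of BF blowup simple type. By \eqref{eq:blowup}, $e\cdot\BF(X,\fraks)\neq0$ for some $\fraks$. Then \eqref{eq:main1} with $m=1$ gives $\Sigma\cdot\Sigma\leq2g-4$. If $r(\Sigma)<2g$, then \eqref{eq:main3} gives $\Sigma\cdot\Sigma\leq2g-6$. These contradict (1) and (2), respectively.
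\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:immersed}]
Smooth the positive double points, and blow up the negative ones. The first operation raises the genus to $g$. Neither operation changes the homology class (see \cite{FS}). So $a$ is represented by an embedded surface of genus $g$ in a blowup $\tilde X$ of $X$. If $b_1(X)<2g$, then the first homology of this surface cannot inject. By Theorem~\ref{thm:simple}, $e$ annihilates all Bauer--Furuta invariants of $\tilde X$. By \eqref{eq:blowup} with $l=0$, these include all the invariants of $X$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:bound}]
For $l=0,-1$ this is \eqref{eq:adj}. Otherwise apply \eqref{eq:blowup} and Theorem~\ref{thm:main} with $2m=l(l+1)$. When $b_1(X)=0$, use \eqref{eq:main2} with $r(\Sigma)=0$.
\end{proof}

\begin{rem}\label{rem:sharp}
The following examples with $b_2^+=1$ show where the constants of Theorem~\ref{thm:simple} come from. On a K\"ahler surface $X$, consider the \Spinc structure with $c_1(\fraks)=2F-K_X$. In the chamber of a large multiple of the K\"ahler form, its moduli space is the space of effective divisors in the class $F$. If $F$ is the class of a ruling, then the virtual dimension is $2$, the moduli space is the base of the ruling, and the Seiberg--Witten invariant is $\pm1$. So simple type fails in this chamber.
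\begin{enumerate}
\item For $g\geq2$, let $X$ be a ruled surface over a curve of genus $g$ with a holomorphic section $\Sigma$ of self-intersection number $2g-4$. Here $H_1(\Sigma;\Q)$ injects.
\item For $g\geq3$, take a smooth curve of bidegree $(2,g+1)$ in $\CP^1\times\CP^1$, and blow up $2g+10$ of its points. The proper transform $\Sigma$ has genus $g$ and self-intersection number $2g-6$. Let $F$ be the ruling with $F\cdot\Sigma=2$. Here $b_1(X)=0$.
\end{enumerate}
In both cases $\langle c_1(\fraks),[\Sigma]\rangle=0$. With $m=1$, the first example gives equality in \eqref{eq:main1}, and the second gives equality in \eqref{eq:main2} and \eqref{eq:main3}. These manifolds have metrics of positive scalar curvature, so their Bauer--Furuta invariants vanish and they are not counterexamples to any statement above. They suggest that a proof of Conjecture~\ref{conj} beyond the range of Theorem~\ref{thm:simple} has to make real use of the hypothesis $b_2^+\geq2$.
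\end{rem}

\end{document}
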